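# Deciding how fast parameterized rendez-vous networks can finish

Claude

*Autonomous unpublished manuscript*

**Abstract.** A leader and $n$ identical finite-state processes communicate by rendez-vous, and all of them must reach a final state. We prove a time hierarchy theorem for these networks. On each residue class of $n$, for a suitable period, the least number of parallel rounds is eventually infinite, $O(1)$, $\Theta(\log n)$, or $\Theta(n^{1/k})$ for an integer $k$. All these classes occur, the class of a protocol is computable, and deciding it is Ackermann-complete. The hierarchy follows from a theorem on arbitrary Petri nets: on each residue class where it is finite, the least cost of reaching exactly a target of size $n$ is $\alpha n+\Theta(n^{1/k})$ or $\alpha n+O(\log n)$. The same theorem classifies the number of processes that must be sacrificed for the others to finish.

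## 1 Introduction

*Networks of unknown size.* In the model of German and Sistla [8], arbitrarily many processes run one finite-state protocol, possibly next to a leader, and interact in pairs. Horn and Sangnier [12] asked whether such a protocol has a *cut-off*, that is, whether all entities can be brought to their final states for every large enough number $n$ of processes. They proved that this problem is decidable and at least as hard as Petri net reachability, which is now known to be Ackermann-complete [6, 16, 17]. Balasubramanian, Esparza and Raskin [2] then showed that it is P-complete when there is no leader.

*What a cut-off does not tell.* A cut-off guarantees that a goal can be reached, but says nothing about the price. If disjoint pairs may interact simultaneously, how many rounds are needed? If some processes may be sacrificed, how many must be? Horn and Sangnier close their paper by asking when the second quantity is bounded, and [2] settles this for leaderless protocols. For either quantity one would like to know which growth rates are possible and how to find the right one. Such a hierarchy is known in a different distributed setting, that of locally checkable problems on trees, where the rates $\log n$ and $n^{1/k}$ also appear [4, 5].

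*Asymptotic analysis of Petri nets.* The length of the *longest* run of a vector addition system, from initial values of size $n$, is well understood. It is $\Theta(n^k)$ for an integer $k$, or at least exponential. This is a theorem of Zuleger [19], which builds on [3, 15]; see also [1]. In that problem there is no target and spare tokens never hurt. Our questions concern the *cheapest* run to an *exact* target, so every token has to be accounted for.

Less is known in this situation. The reachable markings supported on one place form a semilinear set [12], but with two places this fails [11]. Guttenberg, Czerwiński and Lasota [9] compute semilinear approximations of such sets and decide their semilinearity. These approximations describe the asymptotic directions of a set, and leave open how far the set stays from their boundary. This distance is what we determine, down to the logarithmic scale.

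*Our contributions.* We classify the least cost of reaching an exact target in a Petri net (Theorem 1). From this we derive the time hierarchy (Theorem 2) and the classification of losses (Theorem 3). Table 1 lists the possibilities. In every case the class and the numbers $\alpha$ and $k$ are computable in Ackermannian time.

| Quantity | Possible behaviours where finite |
|---|---|
| Parallel time | $O(1)$; $\Theta(\log n)$; $\Theta(n^{1/k})$ with $k\ge1$ |
| Lost processes, and cost in a Petri net | $\alpha n+O(1)$; $\alpha n$ plus an unbounded $O(\log n)$ term; $\alpha n+\Theta(n^{1/k})$ with $k\ge2$ |

*Table 1: Asymptotic behaviours on a residue class of $n$.*

The proof starts from the KLM decomposition, in the form given by Leroux and Schmitz [17]. The idea of peeling strongly connected components level by level comes from Zuleger [19], and Lemma 5 is a quantitative form of Lambert's iteration argument [14]. The new ingredient is a sequence of cones of *plans*, which describe at each scale how counters are filled and then emptied again. These cones give matching lower and upper bounds in the presence of an exact target.

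## 2 Measuring executions of rendez-vous networks

We write $[a,b]$ for an interval of integers and $\|\cdot\|$ for the maximum norm. Vectors are compared componentwise, and multisets are written as sums. *Ackermannian time* refers to the class $\mathbf F_\omega$ of [20].

### 2.1 Rendez-vous protocols

We use the model of [12].

**Definition 1.** A *rendez-vous protocol* $\mathcal P$ has a finite set of states $Q=Q_P\uplus Q_L$, initial and final process states $q_i,q_f\in Q_P$, and initial and final leader states $q_i^L,q_f^L\in Q_L$. It has finitely many edges $(q,!a,q')$ and $(q,?a,q')$, each with both ends in $Q_P$ or both ends in $Q_L$.

A configuration is a multiset of states with exactly one element in $Q_L$. In a *rendez-vous*, two distinct entities take edges labelled $!a$ and $?a$ for the same letter $a$. We put $C_i^{(n)}=q_i^L+n\,q_i$ and $C_f^{(n)}=q_f^L+n\,q_f$.

We sometimes describe a leader by a finite program whose instructions move one process from a state to another. Each instruction has its own letter. An internal step of the leader is a rendez-vous that leaves its partner unchanged.

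### 2.2 Time and loss

A *round* is a set of simultaneous rendez-vous in which each entity takes part at most once.

**Definition 2.** The value $\mathrm{time}(n)\in\mathbb N\cup\{\infty\}$ is the least number of rounds leading from $C_i^{(n)}$ to $C_f^{(n)}$. The value $\mathrm{loss}(n)$ is the minimum of $n-C(q_f)$ over the configurations $C$ reachable from $C_i^{(n)}$.

Thus $\mathcal P$ has a cut-off iff $\mathrm{time}(n)$ is finite for all large $n$. In the next two examples the leader has a single state $\mathsf h_0$.

**Example 1.** With the edges $(q_i,!a,q_f)$, $(q_i,?a,q_f)$ and $(\mathsf h_0,!a,\mathsf h_0)$, one round suffices.

Now let $\mathcal P_{\log}$ have a helper state $\mathsf h$. Its edges are $(q_i,?r,\mathsf h)$, $(\mathsf h,?s,q_f)$, and loops $!r$ and $!s$ on both $\mathsf h_0$ and $\mathsf h$. The number of entities outside $q_i$ at most doubles in a round. Conversely, one can double it until $q_i$ is empty, and then halve the population of $\mathsf h$ in each round. So $\mathrm{time}(n)=\Theta(\log n)$.

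**Example 2.** Let $k\ge1$, with process states $q_i,\mathsf h_1,\dots,\mathsf h_k$ and $\mathsf h_k=q_f$. For $j<k$, an entity in $\mathsf h_j$ may recruit a process from $q_i$ into $\mathsf h_{j+1}$. For $j<k-1$, it may also dismiss a process from $\mathsf h_{j+1}$ to $q_f$. In both cases it stays in $\mathsf h_j$.

In $\tau$ rounds at most $\tau^j$ processes are recruited into $\mathsf h_j$, so $n\le\tau+\dots+\tau^k$. Conversely, recruit one generation after another, for $\lceil n^{1/k}\rceil$ rounds each, and dismiss them in the reverse order. This gives $\mathrm{time}(n)=\Theta(n^{1/k})$.

### 2.3 Petri nets and the cost problem

A Petri net has a finite set $P$ of places and finitely many transitions $M\to M'$ with $M,M'\in\mathbb N^P$. Such a transition replaces $M$ by $M'$ in any marking that contains $M$. Given an initial marking $M_0$ and two distinct places $p_f,p_c$, let
$$\mathrm{opt}(n)=\inf\{m\in\mathbb N \mid n\,p_f+m\,p_c\text{ is reachable from }M_0\}.$$
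We call $n$ the *size* and $m$ the *cost*. All other places have to be empty.

**Definition 3.** Let $\alpha\ge0$ be rational. As $n\to\infty$ in a residue class, a function $F$ has the *profile*

- $\infty$ if $F(n)$ is eventually infinite;
- $(\alpha,\mathrm{const})$ if $F(n)-\alpha n$ is eventually bounded;
- $(\alpha,\log)$ if $F(n)-\alpha n$ tends to $+\infty$ and is $O(\log n)$;
- $(\alpha,k)$, for an integer $k\ge2$, if $F(n)-\alpha n$ is eventually between two positive multiples of $n^{1/k}$.

The **cost problem** is the following.

- **Input:** A Petri net, a marking $M_0$ and two places $p_f,p_c$.
- **Output:** An integer $\pi\ge1$ and a profile of $\mathrm{opt}$ on each residue class modulo $\pi$.

The main difficulty is to show that such an output always exists.

## 3 Translating between protocols and Petri nets

### 3.1 From protocols to nets

**Lemma 1.** *From a protocol one can compute an instance of the cost problem with $\mathrm{opt}(n)\le\mathrm{time}(n)\le\mathrm{opt}(n)+1$, and another one with $\mathrm{opt}(n)=\mathrm{loss}(n)$.*

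*Proof.* For time, take two places $q^0,q^1$ for each state $q$, two control places $b^0,b^1$, and the initial marking $(q_i^L)^0+b^0$. For $\epsilon\in\{0,1\}$ the transitions are:

- $b^\epsilon+q_1^\epsilon+q_2^\epsilon\to b^\epsilon+q_3^{1-\epsilon}+q_4^{1-\epsilon}$, for all edges $(q_1,!a,q_3)$ and $(q_2,?a,q_4)$;
- the idle moves $b^\epsilon+q^\epsilon\to b^\epsilon+q^{1-\epsilon}$;
- the tick $b^\epsilon\to b^{1-\epsilon}+p_c$;
- the creation $0\to q_i^0$, and the removals $q_f^\epsilon\to p_f$, $(q_f^L)^\epsilon\to0$ and $b^\epsilon\to0$.

Between two ticks a token takes part in at most one rendez-vous, because it is then in the copy that cannot be used. A token created late or removed early can be regarded as idle in the meantime. So a run with $m$ ticks gives an execution with $m+1$ rounds. Conversely, $\tau$ rounds are simulated with $\tau$ ticks, by moving every token once before each tick.

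For loss, take one place per state, one transition per rendez-vous, and the initial marking $q_i^L$. Add $0\to q_i$ and $q_f\to p_f$, as well as $q\to p_f+p_c$ for $q\in Q_P$ and $q\to0$ for $q\in Q_L$. The cost counts the processes that are given up. ∎

### 3.2 From nets to protocols

The following reduction adapts the simulation of nets by a leader used in [12].

**Proposition 1.** *It is Ackermann-hard to distinguish protocols with $\mathrm{time}(n)=O(\log n)$ from protocols with $\mathrm{time}(n)=\Theta(n)$.*

*Proof.* We reduce from the question whether $M'$ is reachable from $M$ in a net, which is Ackermann-hard [6, 16]. The protocol has the process states and edges of $\mathcal P_{\log}$, and one more process state for each place. The leader chooses between two behaviours.

In the first, it moves the processes one at a time from $q_i$ to $q_f$ and enters $q_f^L$.

In the second, it simulates the net. It produces a token by moving a process from $q_i$ to a place, and consumes one by moving a process from a place to $q_f$. It produces $M$, fires transitions and consumes $M'$. It then behaves like the leader of $\mathcal P_{\log}$, and finally enters $q_f^L$. Processes left in places after the simulation can never move.

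If $M'$ is reachable, the second behaviour takes $O(\log n)$ rounds. Otherwise only the first can succeed. Every rendez-vous then involves the leader, and the time is $\Theta(n)$. ∎

## 4 Solving the cost problem

### 4.1 Tools

A *VASS* over $P$ is a finite directed graph with an input state and an output state, whose arcs are labelled by vectors of $\mathbb Z^P$. We call the elements of $P$ counters. For a path $\sigma$, the Parikh image $\Psi(\sigma)$ counts the occurrences of each arc. For a vector $f$ on arcs, the effect $\Delta(f)$ is the sum of the labels weighted by $f$. We put $\Delta(\sigma)=\Delta(\Psi(\sigma))$.

A *circulation* is a nonnegative real vector on arcs with equal inflow and outflow at each state. The connected components of its support are strongly connected. By Euler's theorem, an integer circulation with connected support is the Parikh image of a cycle. We will often use the fact that, along repetitions of a fixed cycle, a counter stays above the smaller of its first and last values, minus a constant.

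A *KLM sequence* has the form
$$\xi=(x_0G_0y_0)\,d_1\,(x_1G_1y_1)\cdots d_r\,(x_rG_ry_r),$$
where the $G_j$ are disjoint VASS, $x_j,y_j\in(\mathbb N\cup\{\omega\})^P$ and $d_j\in\mathbb Z^P$. A *run* of $\xi$ gives, for each $j$, a path $\sigma_j$ from the input state to the output state of $G_j$ and vectors $s_j,e_j\in\mathbb N^P$, subject to these conditions:

- $s_j$ and $e_j$ agree with the finite entries of $x_j$ and $y_j$ respectively;
- $e_j=s_j+\Delta(\sigma_j)$, and $s_j=e_{j-1}+d_j$ for $j\ge1$;
- $s_j+\Delta(\sigma')\ge0$ for every prefix $\sigma'$ of $\sigma_j$.

The *image* of the run is $h=(s_j,\varphi_j,e_j)_j$, where $\varphi_j=\Psi(\sigma_j)$. It satisfies the *characteristic equations*. These consist of the first two conditions, and of Kirchhoff's equations for a path from the input state to the output state. The *homogeneous equations* are obtained by replacing their constant terms by $0$. Let $H$ be the cone of nonnegative real solutions of the homogeneous equations.

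**Proposition 2** ([17, Sections 4 and 5]). *From an instance of the cost problem one can compute, in Ackermannian time, a finite set $\Xi$ of KLM sequences. The last vectors $e_r$ of their runs are exactly the reachable markings supported in $\{p_f,p_c\}$. Each $\xi\in\Xi$ has the following properties.*

**(N1)** *Each $G_j$ is strongly connected, and the characteristic equations have an integer solution $h^0$.*

**(N2)** *Some integer vector $h^+=(s_j^+,\varphi_j^+,e_j^+)_j\in H$ is positive on all arcs and on all entries where $x_j$ or $y_j$ is $\omega$.*

**(N3)** *For each $j$ there are a set $I_j\subseteq P$, a cycle $u_j$ on the input state and a cycle $v_j$ on the output state such that:*

- *if $p\notin I_j$, then $x_j(p)$ is finite, and every path from the input state keeps $p$ nonnegative when started with $x_j(p)$;*
- *if $p\in I_j$ and $x_j(p)$ is finite, then $\Delta(u_j)(p)>0$, and $u_j$ keeps $p$ nonnegative when started with $x_j(p)$;*
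- *if $p\in I_j$ and $y_j(p)$ is finite, then $\Delta(v_j)(p)<0$, and $v_j$ keeps $p$ nonnegative when it ends with $y_j(p)$.*

These are the *normal* sequences of [17]. They are computed for the VASS of the net, with a target equal to $\omega$ on $p_f,p_c$ and to $0$ elsewhere. In the terminology of that paper, (N2) comes from being saturated and unbounded, and (N3) from being rigid and pumpable. The set $I_j$ consists of the counters that are not fixed by $G_j$ or are $\omega$ in $x_j$.

We also need Hoffman's error bound.

**Lemma 2** ([10]). *For every matrix $A$ there is a constant $c$ such that every vector $v\ge0$ is within distance $c\|Av\|$ of some vector $v'\ge0$ with $Av'=0$.*

Until Section 4.7 we fix $\xi\in\Xi$, and implicit constants may depend on $\xi$. Put $\mathrm{size}(h)=e_r(p_f)$ and $\mathrm{cost}(h)=e_r(p_c)$. We assume $y_r(p_f)=\omega$, since otherwise $\xi$ contributes to a single value of $n$. Then $\mathrm{size}(h^+)>0$, and we can define the rational number
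$$\alpha=\min\{\mathrm{cost}(h)\mid h\in H,\ \mathrm{size}(h)=1\}.$$
The *excess* is the linear form $\mathrm{ex}(h)=\mathrm{cost}(h)-\alpha\,\mathrm{size}(h)$. It is nonnegative on $H$. By Lemma 2, it is bounded from below on the images of runs.

The sizes of the integer solutions of the characteristic equations, with no sign constraint, form a residue class $\mathcal R$ modulo some $\pi_\xi\ge1$. Every run has its size in $\mathcal R$. Our task is to estimate the least excess of a run of size $n\in\mathcal R$.

Finally, we replace $h^+$ by a large multiple. By (N2) and (N3), we may then assume that the circulation $w_j=\varphi_j^+-\Psi(u_j)-\Psi(v_j)$ is positive on all arcs of $G_j$, and that
$$s_j^++\Delta(u_j)\ge1\quad\text{and}\quad e_j^+-\Delta(v_j)\ge1\qquad\text{on }I_j.\tag{1}$$
We also write $w_j$ for a cycle on the input state with this Parikh image. It visits all states of $G_j$.

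### 4.2 Levels and plans

We define sets $A_\ell$ of arcs and sets $N_\ell\subseteq[0,r]\times P$. Intuitively, a run of excess $\lambda$ can use the arcs of $A_\ell$ about $\lambda^\ell$ times. If $(j,p)\in N_\ell$, it can raise $p$ to about $\lambda^\ell$ inside $G_j$.

Let $A_1$ contain all arcs and let $N_1=[0,r]\times P$. A *block of level $a$* is a connected component of the graph formed by $A_a$. We write $f|_B$ for the restriction of $f$ to a block $B$.

**Definition 4.** Let $\ell\ge2$. An *$\ell$-flow* of $G_j$ is a circulation $f$ of $G_j$ such that:

**(F1)** $f$ is supported in $A_{\ell-1}$;

**(F2)** $\Delta(f|_B)(p)=0$ whenever $a,b\ge2$, $a+b=\ell+1$, $B$ is a block of level $a$ in $G_j$, and $(j,p)\notin N_b$.

An *$\ell$-plan* is a tuple $(s_j,f_j,z_j,f'_j,e_j)_j$ of nonnegative real vectors in which $f_j$ and $f_j'$ are $\ell$-flows of $G_j$,
$$z_j=s_j+\Delta(f_j),\qquad e_j=z_j+\Delta(f'_j),$$
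and $h=(s_j,f_j+f'_j,e_j)_j$ belongs to $H$ and has excess $0$. The size of the plan is $\mathrm{size}(h)$.

The set $A_\ell$ consists of the arcs on which some $f_j+f'_j$ is positive in some $\ell$-plan. The set $N_\ell$ consists of the pairs $(j,p)$ with $z_j(p)>0$ in some $\ell$-plan.

The $\ell$-plans form a rational polyhedral cone. By (F1), $A_\ell\subseteq A_{\ell-1}$. Suppose that $N_1\supseteq\dots\supseteq N_\ell$. Then every $(\ell+1)$-flow is an $\ell$-flow, so every $(\ell+1)$-plan is an $\ell$-plan, and $N_{\ell+1}\subseteq N_\ell$. By induction, the cones and the sets all decrease.

In a plan, the triple $(f_j,z_j,f_j')$ can be replaced by $(f_j+f_j',e_j,0)$ or by $(0,s_j,f_j+f_j')$. By summing plans we therefore obtain a *full* $\ell$-plan. This is an integer plan in which:

- $f_j$ and $f'_j$ are both positive exactly on the arcs of $A_\ell$ in $G_j$;
- $z_j(p)\ge1$ for all $(j,p)\in N_\ell$;
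- the size is positive, provided that some $\ell$-plan has positive size.

In particular, blocks are strongly connected.

The *degree* $k$ of $\xi$ is the supremum of the $\ell$ for which some $\ell$-plan has positive size. Every circulation is a $2$-flow, so a minimizer in the definition of $\alpha$ yields a $2$-plan. Hence $2\le k\le\infty$.

**Lemma 3.** *The sets $A_\ell,N_\ell$ and the cone of $\ell$-plans are eventually constant. Their limits and the degree are computable in time elementary in the size of $\xi$.*

*Proof.* The pair $(A_\ell,N_\ell)$ changes at most $D=|A_1|+|N_1|$ times. So it is constant on $[L,2L]$ for some $L\in\{2,4,\dots,2^{D+1}\}$.

Suppose that $\ell\ge2L$ and that the pair is constant on $[L,\ell-1]$. The pairs $(A_a,N_b)$ occurring in (F2) are then $(A_a,N_L)$ for $2\le a\le L$, and $(A_L,N_b)$ for $2\le b\le L$. This list does not depend on $\ell$, and neither does (F1). By induction, the cone of $\ell$-plans is the same for all $\ell\ge2L$. The first $2L$ levels are computed by linear programming. ∎

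We write $A_\infty$ and $N_\infty$ for the limits.

### 4.3 Bounding the size of cheap runs

**Lemma 4.** *Let $\ell\ge2$. Every run of excess at most $\lambda$, where $\lambda\ge1$, has the following properties, with constants depending only on $\xi$ and $\ell$.*

1. *It uses arcs outside $A_\ell$ at most $O(\lambda^{\ell-1})$ times.*
2. *If $(j,p)\notin N_\ell$, the counter $p$ is $O(\lambda^{\ell-1})$ throughout $\sigma_j$.*
3. *If $\ell>k$, its size is $O(\lambda^{\ell-1})$.*

*Proof.* We argue by induction on $\ell$. Cut each $\sigma_j$ at an arbitrary point. Let $f_j,f'_j$ be the Parikh images of the two pieces, and let $z_j$ be the counter vector at the cut. The tuple $(s_j,f_j,z_j,f'_j,e_j)_j$ is nonnegative. We claim that it satisfies the equations of $\ell$-plans up to an error $O(\lambda^{\ell-1})$.

The error is $O(1)$ in the homogeneous equations and in the circulation equations. It is $O(\lambda)$ in the equation $\mathrm{ex}(h)=0$. For (F1), the error is zero when $\ell=2$, and is $O(\lambda^{\ell-2})$ by induction otherwise.

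Consider (F2), with $a,b\ge2$ and $a+b=\ell+1$. By induction the run uses $O(\lambda^{a-1})$ arcs outside $A_a$. So each piece has $O(\lambda^{a-1})$ maximal factors made of arcs of $A_a$, and each of these lies in a single block. If $(j,p)\notin N_b$, then by induction each factor changes $p$ by $O(\lambda^{b-1})$. The total for a block is $O(\lambda^{a+b-2})=O(\lambda^{\ell-1})$, which proves the claim.

By Lemma 2, the tuple is within $O(\lambda^{\ell-1})$ of an $\ell$-plan. In that plan the flows vanish outside $A_\ell$, the vectors $z_j$ vanish outside $N_\ell$, and the size is zero if $\ell>k$. Since the cuts were arbitrary, the three statements follow. ∎

If $k$ is finite, taking $\ell=k+1$ shows that runs of large size $n$ have excess $\Omega(n^{1/k})$.

### 4.4 Repairing approximate runs

For the converse we first show that errors of order $\lambda$ can be removed at a price of order $\lambda$.

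**Definition 5.** A *sketch with slack $\lambda$* consists of an integer vector $h=(s_j,\varphi_j,e_j)_j\in H$ of excess $0$ and, for each $j$, a cycle $\sigma_j$ on the input state of $G_j$. We require that $\|\Psi(\sigma_j)-\varphi_j\|\le\lambda$, and that $s_j+\Delta(\sigma')\ge-\lambda$ for every prefix $\sigma'$ of $\sigma_j$. The size of the sketch is $\mathrm{size}(h)$.

**Lemma 5.** *There is a constant $c_0$ with the following property. Let $\lambda\ge1$ be an integer, and let $n\in\mathcal R$ with $n\ge c_0\lambda$. Suppose that every integer between $n/2$ and $n$ is within $\lambda$ of the size of a sketch with slack $\lambda$. Then $\xi$ has a run of size $n$ and excess at most $c_0\lambda$.*

*Proof.* Let $K$ be a large integer, to be fixed below. In this proof the constants in $O(\cdot)$ do not depend on $K$, while $c_0$ is chosen after $K$.

If $c_0\ge2K\,\mathrm{size}(h^+)$, there is a sketch $(h,(\sigma_j)_j)$ whose size is within $\lambda$ of $n-K\lambda\,\mathrm{size}(h^+)$. The vector $h^0+h+K\lambda h^+$ is an integer solution of the characteristic equations. Its size lies in $\mathcal R$ and differs from $n$ by $O(\lambda)$. We add to it a multiple of a fixed integer solution of the homogeneous equations of size $\pi_\xi$. This gives an integer solution $h^*=(s_j^*,\varphi_j^*,e_j^*)_j$ of size exactly $n$, with
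$$h^*=h+K\lambda h^++O(\lambda).$$
Its excess is at most $c_0\lambda$ for a suitable $c_0$. It remains to show that $h^*$ is the image of a run.

Fix $j$ and drop this index. The vector $\varepsilon=\varphi^*-\Psi(\sigma)-K\lambda\varphi^+$ satisfies Kirchhoff's equations for a path from the input state to the output state. Moreover $\|\varepsilon\|<c\lambda$ for an integer $c$ independent of $K$. So $c\lambda w+\varepsilon$ is positive on all arcs. By Euler's theorem it is the Parikh image of such a path $\eta$, of length $O(\lambda)$. For $K\ge c$, the path
$$u^{K\lambda}\ \sigma\ w^{(K-c)\lambda}\ \eta\ v^{K\lambda}$$
has Parikh image $\varphi^*$. We start it with the counter values $s^*$.

Counters outside $I$ stay nonnegative by (N3). Up to $O(\lambda)$, the counter vector equals

- $s+K\lambda(s^++\Delta(u))$ before $\sigma$;
- $e+K\lambda(s^++\Delta(u))$ after $\sigma$;
- $e+K\lambda(e^+-\Delta(v))$ before and along $\eta$.

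By (1) and the definition of a sketch, every counter of $I$ is therefore at least $K\lambda-O(\lambda)$ from the beginning of $\sigma$ to the end of $\eta$.

Consider $p\in I$ along $u^{K\lambda}$. If $x(p)$ is finite, then $s^*(p)=x(p)$ and (N3) applies. Otherwise $s^+(p)\ge1$, so $p$ is at least $K\lambda-O(\lambda)$ at both ends of this factor, and hence along it. The factor $v^{K\lambda}$ is symmetric. For $K$ large enough, no counter becomes negative. ∎

### 4.5 Building cheap runs

**Lemma 6.** *If $k$ is finite, every large $n\in\mathcal R$ is the size of a run of excess $O(n^{1/k})$.*

*Proof.* Let $\lambda=\lceil n^{1/k}\rceil$. For each $\ell\in[2,k]$, take a full $\ell$-plan with associated vector $h^\ell\in H$. Fix $j$, and write $(s^\ell,f^\ell,z^\ell,f'^\ell,e^\ell)$ for the part of this plan in $G_j$. Put $f^1=f'^1=w_j$. For a block $B$ of level $a\le k$, let $\gamma_{a,B}$ be a cycle with Parikh image $f^a|_B$. It visits all states of $B$. At level $1$ we take the cycle $w_j$.

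*Nested cycles.* Fix $L\in[2,k]$. For a block $B$ of level $a\le L$ and an integer $0\le t\le\lambda^{L-a}$, we define a cycle $W_{a,B}(t)$, based at the same state as $\gamma_{a,B}$, with Parikh image
$$\sum_{\ell=a}^{L-1}\lambda^{\ell-a}f^\ell|_B+t\,f^L|_B.\tag{2}$$
For $a=L$ we take $\gamma_{L,B}^{\,t}$. For $a<L$, write $t=t_1+\dots+t_\lambda$ with $0\le t_i\le\lambda^{L-a-1}$. Follow $\gamma_{a,B}$ once. For each block $B'\subseteq B$ of level $a+1$, insert the product
$$W_{a+1,B'}(t_1)\cdots W_{a+1,B'}(t_\lambda)$$
at a visit to its base state. Formula (2) holds because $f^\ell$ is supported in $A_{a+1}$ for $\ell>a$.

Let $W_L(t)$ be the cycle obtained for $a=1$. Define $W'_L(t)$ in the same way from the flows $f'^\ell$.

For a counter $p$, let $\nu$ be the largest $\ell\le k$ with $(j,p)\in N_\ell$. We claim that
$$\text{every prefix of }W_L(t)\text{ or }W'_L(t)\text{ changes }p\text{ by }O\big(\lambda^{\min(\nu,L-1)}\big).\tag{3}$$
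The bound $O(\lambda^{L-1})$ follows from the length of the cycle. For the other bound, let $a\ge2$. By (F2), the terms of (2) with $\ell\ge a+\nu$ have no effect on $p$. So $W_{a,B}(t)$ changes $p$ by $O(\lambda^{\nu-1})$. A prefix of $W_L(t)$ consists of $O(\lambda)$ complete cycles of this kind and $O(1)$ other arcs. The same argument applies to $W'_L(t)$, and (3) follows.

*The schedule.* Let $m\ge1$ be an integer larger than the constant in (3), for all $j$, $p$ and $L$. Let $T\in[0,m\lambda^k]$. The cycle $\sigma_j$ is made of *rising* phases $L=2,\dots,k$, followed by *falling* phases $L=k,\dots,2$.

The rising phase $L$ consists of $m\lambda$ cycles $W_L(t)$. If $L<k$, they all have $t=\lambda^{L-1}$. If $L=k$, their values of $t$ add up to $T$. The falling phases are defined in the same way with $W'_L$.

Altogether $f^\ell$ and $f'^\ell$ are each used $\mu_\ell$ times, where
$$\mu_\ell=(k-\ell+1)\,m\lambda^\ell\quad(2\le\ell<k),\qquad\mu_k=T.$$
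Put $h=\sum_{\ell=2}^k\mu_\ell h^\ell$. Then $\Psi(\sigma_j)$ differs from the vector $\varphi_j$ of $h$ by $2(k-1)m\lambda\,w_j$.

*The counters.* Start $\sigma_j$ with $s_j=\sum_\ell\mu_\ell s^\ell$, and consider the beginning of one of the $m\lambda$ cycles of a phase $L$. Up to $O(m\lambda)$, the counter vector is
$$\sum_{\ell=2}^k\big(\theta_\ell z^\ell+(\mu_\ell-\theta_\ell)\,o^\ell\big),\qquad 0\le\theta_\ell\le\mu_\ell.$$
In a rising phase, $o^\ell=s^\ell$ and $\theta_\ell$ is the number of copies of $f^\ell$ already used. In a falling phase, $o^\ell=e^\ell$ and $\theta_\ell$ is the number of copies of $f'^\ell$ still to be used. In both cases $\theta_\ell\ge m\lambda^\ell$ for $2\le\ell<L$, since the rising phase $\ell$ is over and the falling phase $\ell$ has not begun.

Let $b=\min(\nu,L-1)$. If $b\ge2$, then $z^b(p)\ge1$. The counter $p$ is then at least $m\lambda^b-O(m\lambda)$, and by (3) the next cycle lowers it by at most $m\lambda^b$. If $b=1$, the counter is at least $-O(m\lambda)$, and the next cycle lowers it by $O(\lambda)$. Since $m$ is a constant, we have a sketch with slack $O(\lambda)$.

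*The size.* The size of the sketch is $T\,\mathrm{size}(h^k)$ plus a nonnegative term of order $O(\lambda^{k-1})$ that does not depend on $T$. For large $n$ this term is at most $n/2$. Also $n\le\lambda^k$ and $\mathrm{size}(h^k)\ge1$. As $T$ varies, the size therefore comes within $O(1)$ of every integer between $n/2$ and $n$. We conclude by Lemma 5, applied with a constant multiple of $\lambda$. ∎

**Lemma 7.** *If $k=\infty$, every large $n\in\mathcal R$ is the size of a run of excess $O(\log n)$.*

*Proof.* Take a full plan in the limit cone, with associated vector $h$. Its size is positive. Fix $j$, and write $(s,f,z,f',e)$ for its part in $G_j$.

For each component $B$ of $A_\infty$ in $G_j$, choose a cycle with Parikh image $f|_B$. By (F2), this cycle has no effect on the counters $p$ with $(j,p)\notin N_\infty$. Let $V(t)$ be the cycle $w_j$ with $t$ copies of each of these cycles inserted. Its Parikh image is $w_j+tf$. A prefix of $V(t)$ changes $p$ by at most $c$ if $(j,p)\notin N_\infty$, and by at most $c(t+1)$ otherwise, for a constant $c\ge1$. Define $V'(t)$ from $f'$ in the same way, with the same constant.

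Let $1\le T\le n$. Put $\theta_0=0$ and $\theta_{i+1}=\min(T,\ \theta_i+1+\lfloor\theta_i/c\rfloor)$. This sequence reaches $T$ after $O(\log n)$ steps. Let $\sigma_j$ consist of the cycles $V(\theta_{i+1}-\theta_i)$ in increasing order of $i$, followed by the cycles $V'(\theta_{i+1}-\theta_i)$ in decreasing order of $i$.

Start with the values $Ts$. Before the cycle of index $i$, the counter vector is, up to $O(\log n)$,
$$\theta_iz+(T-\theta_i)s\qquad\text{or}\qquad\theta_{i+1}z+(T-\theta_{i+1})e,$$
in the first and second half respectively. So every counter is at least $-O(\log n)$. The counters of $N_\infty$ are at least $\theta_i-O(\log n)$, and the cycle lowers them by at most $\theta_i+2c$. It lowers the others by at most $c$.

We thus have a sketch for $Th$ with slack $O(\log n)$, for every $T\le n$. Lemma 5 applies. ∎

### 4.6 The case of bounded excess

A *free pump* is a vector $h=(s_j,\varphi_j,e_j)_j\in H$ with excess $0$ and positive size, together with a decomposition of each $\varphi_j$ as a sum $g_1+\dots+g_q$ of circulations with connected supports. We require that $s_j+\Delta(g_1+\dots+g_i)\ge0$ for all $i$.

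**Lemma 8.** *If there is a free pump, every large $n\in\mathcal R$ is the size of a run of excess $O(1)$. Otherwise the excess of runs tends to infinity with their size.*

*Proof.* Once the supports are fixed, a free pump is described by homogeneous rational linear constraints. So we may take it integral. For each $i$ in turn, follow $w_j$ with $T$ copies of a cycle of Parikh image $g_i$ inserted. This gives a sketch for $Th$ with slack $O(1)$, and Lemma 5 applies.

For the second statement we use Jančar's ordering of runs [13]. The excess of runs is bounded from below and has a fixed denominator. If it does not tend to infinity, there are infinitely many runs with the same excess and distinct sizes.

Record each $\sigma_j$ as a word of pairs, each formed by an arc and the counter vector before it. Record also $s_j$ and $e_j$. By the lemmas of Dickson and Higman, one of these runs embeds in another. The paths of the second run are obtained from those of the first by inserting cycles, and its counters are at least as large at all matched positions and endpoints. The difference of the two images, decomposed along the inserted cycles, is a free pump. ∎

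The next test follows the argument of Fraca and Haddad for continuous nets [7].

**Lemma 9.** *The existence of a free pump is decidable in time elementary in the size of $\xi$.*

*Proof.* Call a *move* a circulation with connected support that leads from a nonnegative vector to a nonnegative vector. We show that $\varphi_j$ has a decomposition as above iff there is a set $Z\subseteq P$ such that:

1. at most $|P|$ moves lead from $s_j$ to a vector with support $Z$, and at most $|P|$ moves lead from a vector with support $Z$ to $e_j$;
2. these moves use only arcs in the support of $\varphi_j$, and all the vectors along them are supported in $Z$;
3. for each component $B$ of the support of $\varphi_j$, the effect $\Delta(\varphi_j|_B)$ vanishes outside $Z$.

This suffices. The existence of a free pump is then expressed by an existential sentence of linear real arithmetic, with a disjunction over the possible supports.

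Given a decomposition, let $Z$ be the set of counters that are positive at some point. Each $g_i$ lies in one component and has no effect outside $Z$, which gives condition 3. Keep only the $g_i$ that make some counter positive for the first time. There are at most $|P|$ of them, and each decreases only counters that have been positive before. If we scale them by sufficiently fast decreasing positive factors, then no counter returns to zero, and we reach a vector with support $Z$. The moves towards $e_j$ are obtained symmetrically.

Conversely, scale both sequences of moves by a small $\delta>0$, and subtract them from $\varphi_j$. By convexity, the scaled sequences are still sequences of moves, starting at $s_j$ and ending at $e_j$ respectively. The remainder $\varphi'$ is a circulation with the same support as $\varphi_j$, and its components have no effect outside $Z$. It has to connect two vectors with support $Z$. The segment between these vectors is bounded away from zero on $Z$. For a large integer $m$, we can therefore apply the moves $\varphi'|_B/m$ in turn, $m$ times each, without making a counter negative. ∎

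### 4.7 Computing the profile

**Theorem 1.** *Every instance of the cost problem has an output, and one can be computed in Ackermannian time.*

*Proof.* Consider $\xi\in\Xi$ with $y_r(p_f)=\omega$. The least cost of a run of $\xi$ of size $n$ is infinite outside $\mathcal R$. On $\mathcal R$ it has the profile

- $(\alpha,k)$ if $k$ is finite, by Lemmas 4 and 6;
- $(\alpha,\mathrm{const})$ if $k=\infty$ and there is a free pump, by Lemma 8;
- $(\alpha,\log)$ otherwise, by Lemmas 7 and 8.

For large $n$, the value $\mathrm{opt}(n)$ is the minimum of these finitely many functions. Let $\pi$ be the least common multiple of the periods $\pi_\xi$, and fix a class modulo $\pi$.

If none of the functions is finite on this class, the profile is $\infty$. Otherwise take the least $\alpha$ among those that are finite. For that $\alpha$, take the slowest remainder: $\mathrm{const}$ if it occurs, otherwise $\log$ if it occurs, and otherwise the largest $k$.

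By Lemmas 3 and 9, all of this takes time elementary in the size of $\Xi$. ∎

Inverting the profiles gives the counterpart of Zuleger's dichotomy for exact targets.

**Corollary 1.** *The supremum of the sizes that can be reached at cost at most $m$ is bounded, or is $\Theta(m^k)$ for an integer $k\ge1$, or is at least $2^{\Omega(m)}$ (possibly infinite).*

## 5 The case of parallel time

For time, the profile $(0,\log)$ can be made precise. Call a protocol *self-sufficient* if, for some $n_0\ge1$, a group of $n_0$ processes can go from $q_i$ to $q_f$ without the leader.

**Lemma 10.** *If $\mathcal P$ is self-sufficient, the finite values of $\mathrm{time}$ are bounded. Otherwise $\mathrm{time}(n)=\Omega(\log n)$.*

*Proof.* Suppose that $n_0$ processes can finish alone in $\tau_0$ rounds. By running copies of this execution in parallel, we get $\mathrm{time}(n+tn_0)\le\max(\mathrm{time}(n),\tau_0)$ for all $t\in\mathbb N$. Apply this to the least $n$ with finite time in each class modulo $n_0$.

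Now suppose that $\mathcal P$ is not self-sufficient. Executions from $C_i^{(n)}$ to $C_f^{(n)}$ in $\tau\ge1$ rounds are described by the nonnegative integer solutions of a linear system. Its unknowns are $n$ and, for each round, the number of rendez-vous of each kind and the number of idle entities in each state. Its $(\tau+1)|Q|$ equations say that the first round starts in $C_i^{(n)}$, that each round ends where the next begins, and that the last round ends in $C_f^{(n)}$. In each column, and in the right-hand side, the absolute values sum to at most $4$.

If $n$ were unbounded on the nonnegative real solutions, the homogeneous system would have a nonnegative integer solution with $n>0$. Such a solution is an execution without a leader, which we have excluded. So the maximum of $n$ is attained at a vertex. By Cramer's rule and Hadamard's inequality, it is at most $4^{(\tau+1)|Q|}$. ∎

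**Theorem 2 (time hierarchy).** *For every rendez-vous protocol there is a period $\pi$ such that, on each residue class modulo $\pi$, the function $\mathrm{time}(n)$ is eventually infinite or is in one of the classes*
$$O(1),\qquad\Theta(\log n),\qquad\Theta(n^{1/k})\ \text{ for an integer }k\ge1.$$
*Each of these classes is realized by a protocol with a cut-off. The period and the classes are computable in Ackermannian time. Deciding whether $\mathrm{time}(n)=O(\log n)$ is Ackermann-complete, even for protocols known to have a cut-off. The same holds with $O(n^{1/k})$ in place of $O(\log n)$, for each fixed $k\ge2$.*

*Proof.* Apply Theorem 1 to the first instance of Lemma 1. A profile with $\alpha>0$ gives $\Theta(n)$. The profiles $(0,k)$ and $(0,\mathrm{const})$ give $\Theta(n^{1/k})$ and $O(1)$.

With the profile $(0,\log)$, the finite values of $\mathrm{time}$ are unbounded. By Lemma 10 the protocol is not self-sufficient, and the time is $\Theta(\log n)$.

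Examples 1 and 2 realize all the classes, and Proposition 1 gives the lower bound. ∎

## 6 Sacrificing processes

For the loss, residue classes are not needed.

**Theorem 3.** *For every rendez-vous protocol, $\mathrm{loss}$ has a single profile $(\alpha,\mathrm{const})$, $(\alpha,\log)$ or $(\alpha,k)$ on all of $\mathbb N$. This profile is computable in Ackermannian time. In particular, one can decide within this bound whether a protocol with a leader has bounded loss.*

*Proof.* By Lemma 1 and Theorem 1, $\mathrm{loss}$ has a profile on each class modulo some $\pi$. This profile is not $\infty$, since $\mathrm{loss}(n)\le n$.

An additional process can always stay idle, so $\mathrm{loss}(n+1)\le\mathrm{loss}(n)+1$. For large $n$, any given class has members $n'\le n\le n''$ within distance $\pi$ of $n$. They satisfy
$$\mathrm{loss}(n'')-\pi\le\mathrm{loss}(n)\le\mathrm{loss}(n')+\pi.$$
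So the profile of that class holds on all of $\mathbb N$. ∎

Boundedness alone could also be approached through the semilinearity test of [9], applied to the set of pairs $(n,m)$ with $m\ge\mathrm{loss}(n)$. Theorem 3 gives in addition the exact order of every loss that is not $O(\log n)$. The next example shows that every exponent occurs.

**Example 3.** Let $k\ge2$. The leader moves one process to a state $\mathsf x$ and then goes through $k$ stages. Within a stage it may switch between two modes, and each switch sends a process from $q_i$ to a dead state.

- In the first mode it may move a process from $\mathsf x$ to $\mathsf x'$. Each such move allows it to move one process from $q_i$ to $\mathsf y$.
- In the second mode it may move processes from $\mathsf x'$ to $\mathsf x$.

Between stages it may move processes from $\mathsf y$ to $\mathsf x$. After the last stage it may move processes from $\mathsf x$, $\mathsf x'$ and $\mathsf y$ to $q_f$.

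A stage with $m$ switches multiplies the total population of these three states by at most $m+2$. Hence $n\le\mathrm{loss}(n)+(\mathrm{loss}(n)+2)^k$. Conversely, $2\lambda$ switches per stage can multiply this population by $\lambda+1$, as long as $q_i$ is not empty. So $\mathrm{loss}(n)=\Theta(n^{1/k})$.

The stages can also be counted by a state that the leader first fills by a weak computation of Ackermann's function [18]. This makes $k$ Ackermannian in the size of the protocol.

## 7 Conclusion

The optimal parallel time of a rendez-vous network is constant, logarithmic or an integer root of the number of processes, and its class can be computed. Behind this hierarchy lies a property of all Petri nets: a cost of reaching an exact target that exceeds its linear part by more than $O(\log n)$ exceeds it by $\Theta(n^{1/k})$ for an integer $k$.

Three questions remain open here. For losses and general costs, we have not refined the profile $(\alpha,\log)$ into exact growth rates. For time, we do not know how large the exponent $k$ can be in terms of the number of states, although Example 2 shows that it can be linear. Finally, our scheduler chooses which entities meet. It would be interesting to have a similar hierarchy when meetings are drawn at random, as in population protocols, and only their outcomes are chosen.

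## References

[1] M. Ajdarów, A. Kučera. Deciding polynomial termination complexity for VASS programs. CONCUR 2021.

[2] A. R. Balasubramanian, J. Esparza, M. Raskin. Finding cut-offs in leaderless rendez-vous protocols is easy. *Logical Methods in Computer Science* 19(4), 2023.

[3] T. Brázdil, K. Chatterjee, A. Kučera, P. Novotný, D. Velan, F. Zuleger. Efficient algorithms for asymptotic bounds on termination time in VASS. LICS 2018.

[4] Y.-J. Chang. The complexity landscape of distributed locally checkable problems on trees. DISC 2020.

[5] Y.-J. Chang, S. Pettie. A time hierarchy theorem for the LOCAL model. *SIAM Journal on Computing* 48(1), 2019.

[6] W. Czerwiński, Ł. Orlikowski. Reachability in vector addition systems is Ackermann-complete. FOCS 2021.

[7] E. Fraca, S. Haddad. Complexity analysis of continuous Petri nets. *Fundamenta Informaticae* 137(1), 2015.

[8] S. M. German, A. P. Sistla. Reasoning about systems with many processes. *Journal of the ACM* 39(3), 1992.

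[9] R. Guttenberg, W. Czerwiński, S. Lasota. Reachability and related problems in vector addition systems with nested zero tests. LICS 2025.

[10] A. J. Hoffman. On approximate solutions of systems of linear inequalities. *Journal of Research of the National Bureau of Standards* 49, 1952.

[11] J. Hopcroft, J.-J. Pansiot. On the reachability problem for 5-dimensional vector addition systems. *Theoretical Computer Science* 8, 1979.

[12] F. Horn, A. Sangnier. Deciding the existence of cut-off in parameterized rendez-vous networks. CONCUR 2020; arXiv:2007.05789.

[13] P. Jančar. Decidability of a temporal logic problem for Petri nets. *Theoretical Computer Science* 74, 1990.

[14] J.-L. Lambert. A structure to decide reachability in Petri nets. *Theoretical Computer Science* 99, 1992.

[15] J. Leroux. Polynomial vector addition systems with states. ICALP 2018.

[16] J. Leroux. The reachability problem for Petri nets is not primitive recursive. FOCS 2021.

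[17] J. Leroux, S. Schmitz. Reachability in vector addition systems is primitive-recursive in fixed dimension. LICS 2019; arXiv:1903.08575.

[18] E. W. Mayr, A. R. Meyer. The complexity of the finite containment problem for Petri nets. *Journal of the ACM* 28(3), 1981.

[19] F. Zuleger. The polynomial complexity of vector addition systems with states. FoSSaCS 2020; arXiv:1907.01076.

[20] S. Schmitz. Complexity hierarchies beyond Elementary. *ACM Transactions on Computation Theory* 8(1), 2016.
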